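# A polynomial-time approximation scheme for minimum-energy scheduling on parallel processors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Preemptive jobs with release times and deadlines are to be scheduled on $m$ processors that can be powered down. The energy is the total powered time plus a fixed cost per wake-up. The problem is NP-hard, and the best known approximation ratio was $2+\varepsilon$. We give a deterministic $(1+\varepsilon)$-approximation for every fixed $\varepsilon>0$, with $m$ part of the input and all numbers in binary. The main step shows that the optimal energy in a time interval is, up to a small error, a convex function of the work assigned to that interval by the jobs that cross its ends.

## 1. Introduction

There are $n$ jobs and $m$ identical processors. Job $j$ has a window $E_j=[r_j,d_j)$ with integer endpoints and must run in $p_j\ge1$ unit slots of that window. Preemption and migration are allowed at integer times. In each slot a processor runs at most one job, and a job uses at most one processor.

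Processors start off and must be on to work. A processor uses one unit of energy for each slot in which it is on, and $q\ge0$ units each time it is turned on. We assume that the instance is feasible and, without loss of generality, that $m\le n$. Let OPT be the minimum energy.

**Previous results.** For one processor, Irani, Shukla and Gupta [1] gave a greedy 2-approximation, and Baptiste, Chrobak and Dürr [2] gave an exact polynomial algorithm. Demaine et al. [3] treated unit jobs on several processors. For the general problem the following guarantees were known in polynomial time.

| Source | Energy |
|---|---|
| Antoniadis, Garg, Kumar and Kumar [4] | $(3+\varepsilon)\,\mathrm{OPT}$ |
| Antoniadis, Kumar and Kumar [5] | $(2+\varepsilon)\,\mathrm{OPT}$ |
| Bidlingmaier [6], by a greedy algorithm | $2\,\mathrm{OPT}+\sum_jp_j$ |

Bidlingmaier [7] recently proved NP-hardness, even for $m=2$ and $q=1$. The best ratio reported there is still $2+\varepsilon$.

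**Theorem 1.** For every fixed $\varepsilon>0$, a deterministic polynomial-time algorithm computes a feasible schedule on the given $m$ processors with energy at most $(1+\varepsilon)\,\mathrm{OPT}$.

The schedule is output as a list of execution intervals and powered intervals. By [7], ratio $1$ is impossible unless P = NP. The improvement is in the ratio: the exponent of our running time grows very quickly with $1/\varepsilon$.

**Method and credit.** We cut time into segments and solve a configuration LP that distributes each job's work among them. We keep this distribution exactly and then solve each segment separately. A convexity theorem (Theorem 2) shows that little is lost.

Configuration LPs over time blocks are familiar from throughput maximization [8, 9]. We also use the flow test for feasibility [10], the wrap-around rule [11], Balas's formulation of a union of polytopes [12], scale selection in the style of shifting [13], the vertex argument behind the Shapley–Folkman lemma, and the Hardy–Littlewood covering argument.

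## 2. Preliminaries

### Schedules and profiles

A *cell* is an interval $[i,i+1)$ with $i\in\mathbb Z$. A *segment* is a nonempty finite union of consecutive cells. Its first and last cells are its *end cells*.

Fix a segment $\Sigma$ and jobs with half-open windows $E_j\subseteq\Sigma$. We will rescale time, so window endpoints need not be integers. All functions are step functions that vanish outside $\Sigma$. We write $|f|=\int|f|$, and $|I|$ for the measure of a set $I$.

A *schedule* is a family $y=(y_j)$ with $0\le y_j\le1_{E_j}$. Its *load* is $\operatorname{ld}(y)=\sum_jy_j$. Its *allocation* $a(y)$ has entries $a_j(y)=\int y_j$. A function $x$ *supports* a vector $a\ge0$ if some schedule has allocation $a$ and load at most $x$. It then supports every smaller nonnegative vector.

A *profile* is a nonnegative function that is constant on each cell. It is *integral* if its values are integers. Let $U(x)$ be the sum of its upward jumps. For a given $\kappa\ge0$, its *cost* is
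$$c(x)=|x|+\kappa U(x).$$
Throughout, $\omega$ is an integer with $\omega\ge1+\kappa$. Constants may depend on $\omega$, and accuracy parameters lie in $(0,1]$.

The following facts are immediate.

- The cost is convex and subadditive. Also $c(x)\ge|x|$ and $c(x')\le c(x)+\omega|x'-x|$.
- Restricting a profile to a segment does not increase $U$.
- If $x$ is cut between adjacent cells with values $h,h'$, the two parts have total cost $c(x)+\kappa\min(h,h')$.
- Setting $x$ to zero on a segment $G$ leaves cost at most $c(x)-\int_Gx+\kappa\min(h,h')$. Here $h,h'$ are the values on the last cell of $G$ and on the next cell.

### Three elementary tools

For a job set $S$, put $n_S=\sum_{j\in S}1_{E_j}$ and $a(S)=\sum_{j\in S}a_j$.

**Flow condition.** Given functions $v^i\ge0$ and weights $\lambda_i\ge0$, there are schedules $y^i$ with $\operatorname{ld}(y^i)\le v^i$ and $\sum_i\lambda_ia(y^i)=a$ if and only if
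$$a(S)\le\sum_i\lambda_i\int\min(v^i,n_S)\qquad\text{for every }S.\tag{1}$$
To see this, partition time into intervals $I$ on which all data are constant. Give the arc from the source to $j$ capacity $a_j$. Give the arc from $j$ to $(i,I)$ capacity $\lambda_i|I|$ if $I\subseteq E_j$. Give the arc from $(i,I)$ to the sink capacity $\lambda_i\int_Iv^i$. Then (1) is the max-flow min-cut condition.

**Covering.** Let $f,g\ge0$, and let $V$ be a union of nondegenerate intervals $I$, each with $\int_If\le\alpha\int_Ig$. Then
$$\int_Vf\le2\alpha\int_Vg.\tag{2}$$
Indeed, the interiors of the intervals cover $V$ up to a countable set. Every compact subset of their union has a minimal finite subcover, and such a cover contains each point at most twice.

**Choosing a height.** For every integer $k_0\ge1$ and every $\eta>0$ there is $k_1$ such that every profile $x$ has an integer $k\in[k_0,k_1]$ with
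$$k\,|\{x>k\}|\le\eta|x|.\tag{3}$$
Since $\sum_{k\ge1}|\{x>k\}|\le|x|$, it suffices to make $\sum_{k=k_0}^{k_1}1/k\ge1/\eta$.

### Two rounding lemmas

**Lemma 1.** Suppose every window is a prefix or a suffix of a segment $G$, and the integer constant $k$ supports $a$ on $G$. Then some integral profile $x\le k$ on $G$ supports $a$ and has $c(x)\le\sum_ja_j+2k\omega$.

*Proof.* Take a schedule of load at most $k$. Let $f$ be the load of the prefix jobs and $g$ the load of the others.

Consider an interval on which $f$, $g$ and all window indicators are constant. Let $u$ run linearly through $[0,1)$ on this interval, and replace $f,g$ by $\lfloor f+u\rfloor,\lceil g-u\rceil$. The new functions are integer-valued and have sum at most $k$. For every integer $h\ge0$, the integrals of $\min(f,h)$ and $\min(g,h)$ over the interval are unchanged. By (1), both functions still support their jobs.

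Now rearrange $f$ in nonincreasing order and $g$ in nondecreasing order. The inequality $g\le k-f$ is preserved. For a set $S$ of prefix jobs, each set $\{n_S\ge h\}$ is a prefix. Hence
$$\int\min(f,n_S)=\sum_{h\ge1}|\{f\ge h\}\cap\{n_S\ge h\}|$$
does not decrease. The same holds for $g$, so $f+g$ supports $a$.

The function $f+g$ is a sum of at most $2k$ indicators of prefixes and suffixes. Extend each of these to whole cells, and truncate the sum at $k$. The integral grows by at most $2k$, and $U\le2k$. ∎

An *anchor set* for $a$ is a set of cells that contains both end cells and meets every window with $a_j>0$.

**Lemma 2.** For each $\eta$ there is a positive integer $C_1=C_1(\eta)$ with the following property. If a profile $z\le m$ supports $a$, and $A$ is an anchor set for $a$, then some integral profile $x$ supports $a$ and satisfies
$$x\le\min(m,z+C_1),\qquad x\ge z\text{ on }A,\qquad c(x)\le c(z)+\eta|z|+C_1|A|.$$
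It can be computed in polynomial time from $A$ and a piecewise description of $z$.

*Proof.* By (3), choose $1\le k\le k_1$ with $k|\{z>k\}|\le\eta|z|/(4\omega)$. Let $A'=A\cup\{z>k\}$, and use $\lceil z\rceil$ on $A'$.

The complement of $A'$ consists of at most $|A'|$ maximal segments $G$. Fix a schedule for $a$ under $z$. No job running in $G$ has its window contained in $G$, so its window meets $G$ in a prefix or a suffix. Reschedule the work in $G$ by Lemma 1, with height bound $\min(k,m)$.

Each $G$ adds at most $\kappa k+2k\omega$ to the cost. Rounding on $A'$ adds at most $\omega|A'|$. The total increase is at most $4k\omega|A'|$, so $C_1=4k_1\omega$ works. All steps operate on polynomially many constant pieces. ∎

### The convexity theorem

A job is *inner* for $\Sigma$ if the closure of its window contains neither endpoint of $\Sigma$.

A *mixture* is a finite family of *members* $(x^i,y^i)$ with probability weights $\lambda_i$, such that:

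- $x^i$ is an integral profile and $y^i$ is a schedule with $\operatorname{ld}(y^i)\le x^i$;
- every inner job has the same allocation in all members.

We write $\bar x,\bar y$ for the weighted averages, and put
$$\bar a=a(\bar y),\qquad \bar c=\sum_i\lambda_ic(x^i),\qquad W=|\bar x|\le\bar c.$$

Restricting the windows, profiles and schedules of a mixture to a subsegment gives a mixture. Every mixture has a set of at most $W+2$ cells that is an anchor set for all members and their averages: take the end cells and the support of a member with least $|x^i|$.

**Theorem 2.** For every $\varepsilon$ and $\omega$ there is a constant $C$ with the following property. For every $m$ and every mixture with profiles at most $m$, some integral profile $x\le m$ supports $\bar a$, satisfies $x\ge\bar x$ on the end cells, and has
$$c(x)\le(1+\varepsilon)\bar c+C.$$

The constant does not depend on $m$, the jobs, the length of the segment or the number of members. We prove Theorem 2 in Sections 4–7.

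## 3. Proof of Theorem 1 from Theorem 2

### Scaling

Assume that $1/\varepsilon$ is an integer. Let $\ell=\max(1,\lfloor\varepsilon q\rfloor)$, and measure time, work and energy in units of $\ell$. Put
$$\kappa=q/\ell\le2/\varepsilon,\qquad \omega=1+2/\varepsilon.$$

Extend every powered interval of an optimal schedule to whole cells. In the original units this adds at most $2(\ell-1)\le2\varepsilon q$ per wake-up. So some integral profile $x^*\le m$ supports $p=(p_j)$ and satisfies
$$\ell\,c(x^*)\le(1+2\varepsilon)\,\mathrm{OPT}.\tag{4}$$

Conversely, let an integral profile $x\le m$ support $p$. In the original units, the network for (1) has integer capacities. Take an integral flow and apply the wrap-around rule [11] in each interval of constant data. Power processors $1,\dots,x(t)$ at time $t$. This gives a slotted schedule of energy $\ell\,c(x)$, in time polynomial in the description of $x$. It therefore suffices to find a cheap profile.

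### Segments

Let $\eta=\varepsilon/\omega$ and $C_1=C_1(\eta)$. Let the positive integer $C$ be a constant for Theorem 2 with accuracy $\eta$. Put
$$K=C/\varepsilon,\qquad M=C_1(K+2)/\eta.$$

Compute greedily a smallest set $A$ of cells meeting every window. The support of $x^*$ is such a set, so $|A|\le c(x^*)$. Divide the horizon into segments $\Sigma_1,\dots,\Sigma_{b_0}$, where $b_0=\lceil|A|/K\rceil$, each containing at most $K$ cells of $A$. Each segment has an anchor set of at most $K+2$ cells.

Divide each segment into $O(n)$ *runs*. Each end cell, and each cell whose closure contains a window endpoint, is a run by itself. The remaining maximal segments are the other runs. Cells in one run are interchangeable for all jobs.

The following two operations preserve the end values and all supported allocations, and do not increase the cost.

- Average a profile over each run. Condition (1) is preserved by concavity.
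- In each run, keep the maximal nonzero suffix in place and move the other nonzero values, in order, to the start of the run.

Call an integral profile *$D$-normal* if it is at most $m$, costs at most $D$, and uses only the first $D$ and last $D$ cells of each run. The second operation turns any integral profile $x\le m$ of cost at most $D$ into a $D$-normal one. For constant $D$ there are polynomially many $D$-normal profiles.

### The linear program

For each segment we list *options*. An option describes a profile, a price, and a schedule under that profile which gives every inner job its full volume $p_j$.

- There is one option for each $M$-normal profile $x$. Its price is $c(x)$.
- There is one *fractional option*. Its profile $z\le m$ is variable and constant on runs. Its price is at least $(1+\eta)c(z)+\eta M$.

Each option is a bounded polytope of polynomial description size. Its variables are the flows in the network for (1). The fractional option also has variables in $[0,m]$ for the values of $z$ and for upper bounds on its upward jumps, and its price is computed from these bounds.

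We take the convex hull of the options in the standard way [12]. Each option gets its own variables and a weight, its right-hand sides are multiplied by that weight, and the weights are nonnegative and sum to one.

Let $\bar x^b,\bar a^b,\Pi_b$ be the resulting average profile, allocation and price in $\Sigma_b$. We solve
$$
\begin{aligned}
\text{minimize}\quad&\sum_b\Pi_b-\kappa\sum_{b<b_0}h_b\\
\text{subject to}\quad&\sum_b\bar a^b=p,\\
&0\le h_b\le\bar x^b(\text{last cell of }\Sigma_b),\\
&h_b\le\bar x^{b+1}(\text{first cell of }\Sigma_{b+1}).
\end{aligned}
$$
The variable $h_b$ refunds wake-ups for processors that stay on across a boundary. Let LP be the optimal value.

Consider the restriction $x^*_b$ of $x^*$ to $\Sigma_b$. If $c(x^*_b)\le M$, make it $M$-normal. Otherwise average it over runs and use the fractional option. In both cases the price is at most $(1+2\eta)c(x^*_b)$. Take each $h_b$ as large as possible. Since $\sum_bc(x^*_b)\le\omega|x^*|$, the cutting formula gives
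$$\mathrm{LP}\le(1+2\varepsilon)c(x^*).\tag{5}$$

In an optimal LP solution, convexity gives $\Pi_b\ge c(\bar x^b)$. Thus $\mathrm{LP}\ge c(\sum_b\bar x^b)\ge\sum_b|\bar x^b|\ge\sum_bh_b$, and hence
$$\sum_b\Pi_b\le\omega\,\mathrm{LP}.\tag{6}$$

### Rounding

For each $b$ we find an integral profile $x_b\le m$ that supports $\bar a^b$, is at least $\bar x^b$ on the end cells, and satisfies
$$c(x_b)\le(1+2\eta)\Pi_b+C.\tag{7}$$

If $\Pi_b\ge M$, apply Lemma 2 to $\bar x^b$. The cost is at most $(1+\eta)\Pi_b+\eta M$, which gives (7).

Suppose $\Pi_b<M$. By Lemma 2, the profile of the fractional option can be replaced by an integral one that supports the same allocation, has no smaller end values, and costs at most the option's price. The options then form a mixture with $\bar c\le\Pi_b$. By Theorem 2, a suitable $x_b$ exists with cost at most $(1+\eta)\Pi_b+C\le2M+C$. We find one by testing all $(2M+C)$-normal profiles with a flow computation and keeping the cheapest suitable profile.

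The profile $x=\sum_bx_b$ supports $p$ and is at least $h_b$ on both sides of boundary $b$. By (5)–(7),
$$c(x)\le\mathrm{LP}+2\eta\omega\,\mathrm{LP}+Cb_0\le(1+2\varepsilon)^2c(x^*)+Cb_0.$$
If $c(x^*)\ge K$, then $Cb_0\le2Cc(x^*)/K=2\varepsilon c(x^*)$.

To cover the case $c(x^*)<K$, we also test all $K$-normal profiles on the whole horizon, viewed as one segment. We return the cheapest feasible profile found. By (4), its energy is at most $(1+2\varepsilon)^4\,\mathrm{OPT}$. Rescaling $\varepsilon$ proves Theorem 1. ∎

## 4. Controlling the ends with few linear equations

Arbitrarily many jobs may reach the ends of a segment. The next lemma shows that a bounded number of linear equations suffices to restore all their allocations exactly, if a little extra capacity is switched on near the ends.

**Lemma 3.** For every integer $H\ge1$ and every $\delta\in(0,1)$ there is $N=N(H,\delta)$ with the following property.

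Let $y^*$ be a schedule on $\Sigma$ of load at most $H$. Let $W>0$ satisfy $W\ge|\operatorname{ld}(y^*)|$, and put $\nu=H-\operatorname{ld}(y^*)$ on $\Sigma$. Then there exist

- a set $Z$ of cells, the union of a prefix and a suffix, with $\int_Z\nu\le\delta W+2H$;
- a set $J_0$ of inner jobs that contains every inner job whose window misses $Z$;
- a linear map $\Phi$ from schedules to $\mathbb R^N$

such that the following holds. Suppose schedules $y^0,y^1,\dots,y^r$ of load at most $H$ and probability weights $\lambda_i$ satisfy
$$\lambda_0\ge\delta,\qquad \operatorname{ld}(y^0)\le\operatorname{ld}(y^*)\text{ on }Z,\qquad \sum_i\lambda_i\Phi(y^i)=\Phi(y^*).$$
Then there are schedules $\tilde y^i$ such that:

1. $\operatorname{ld}(\tilde y^i)\le H$ on $Z$, and $\operatorname{ld}(\tilde y^i)\le\operatorname{ld}(y^i)$ outside $Z$;
2. $\tilde y^i_j=y^i_j$ for $j\in J_0$;
3. $\sum_i\lambda_ia_j(\tilde y^i)=a_j(y^*)$ for $j\notin J_0$.

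*Proof.* Write $a=a(y^*)$, and put
$$\rho=\frac{\delta}{9H},\qquad \beta=\frac{\delta\rho}{16H^2},\qquad \Lambda=\rho W.$$

**Two cut points.** Call $\tau\in\Sigma$ *good* if

- (a) $\sum_{j:\tau\in E_j}a_j/|E_j|\le1/\rho$, and
- (b) $\int_I\nu\ge\rho|I|$ for every interval $I\subseteq\Sigma$ containing $\tau$.

The sum in (a) has integral at most $W$, so (a) fails on a set of measure at most $\rho W$. An interval violating (b) has average load at least $1/2$, so $\int_I\nu\le2\rho\int_I\operatorname{ld}(y^*)$. Using (2), the integral of $\nu$ over all points that are not good is at most $(H+4)\rho W$.

If there is no good point, take $Z=\Sigma$, $J_0=\emptyset$, $\Phi=0$ and $\tilde y^i=y^*$.

Otherwise choose good points $\tau_1\le\tau_2$ within distance $\Lambda$ of the infimum and the supremum of the good points, respectively. Let $Z$ consist of the cells of $\Sigma$ that meet $(-\infty,\tau_1+\Lambda]$ or $[\tau_2-\Lambda,\infty)$. Then
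$$\int_Z\nu\le(H+4)\rho W+4H\Lambda+2H\le\delta W+2H.$$

Let $J_0$ be the set of jobs with windows in $(\tau_1,\tau_2)$. Let $\hat y^i$ equal $y^i$ on $D=[\tau_1,\tau_2)$ and $y^*$ elsewhere. These schedules satisfy the conclusion, except possibly item 3 for jobs whose windows contain $\tau_1$ or $\tau_2$.

Split those jobs into two families: the jobs containing $\tau_1$, and the remaining jobs containing $\tau_2$. We repair each family using only its own load in the $\hat y^i$, together with extra capacity $\frac12\nu1_Z$ in schedule $0$. This preserves item 1. Fix one family, with common good point $\tau$.

**The equations.** Put $s_j=\min(|E_j|,\Lambda)$. By (a), summing over the family gives
$$\sum_j\frac{a_j}{s_j}\le\frac1\rho+\frac W\Lambda=\frac2\rho.$$
Call $j$ *big* if $a_j>\beta s_j$, and *small* otherwise. There are at most $2/(\beta\rho)$ big jobs. For each of them, include $\int_Dy_j$ as a coordinate of $\Phi$. Big jobs then satisfy item 3 without repair.

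For each scale $s\in\{\Lambda,\Lambda/2,\Lambda/4,\dots\}$, let $F_s$ be the set of small jobs with $s_j\le s$. Partition $\Sigma$ into intervals, each containing at most $\beta s$ of the work that $y^*$ does on $F_s$. This needs at most $a(F_s)/(\beta s)$ division points. Over all scales, the number of division points is at most
$$\sum_s\frac{a(F_s)}{\beta s}\le\frac2\beta\sum_j\frac{a_j}{s_j}\le\frac4{\beta\rho}.$$
For each interval $I$ of the common refinement, include $\int_{I\cap D}\sum_{j\text{ small}}y_j$ as a coordinate of $\Phi$. The two families together use at most $12/(\beta\rho)+2$ coordinates.

Let $u^i$ and $u^*$ be the loads of the small jobs in $\hat y^i$ and $y^*$. For every union $Q'$ of intervals of the refinement, the equations give
$$\sum_i\lambda_i\int_{Q'}u^i=\int_{Q'}u^*.\tag{8}$$

**Repairing the small jobs.** We check (1) for the capacities $v^0=u^0+\frac12\nu1_Z$ and $v^i=u^i$ for $i\ge1$. All of them are at most $H$.

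Let $S$ be a nonempty set of small jobs. Let $s$ be the least scale with $S\subseteq F_s$, and choose $j^*\in S$ with $s_{j^*}>s/2$.

All windows in $S$ contain $\tau$. Hence $Q=\{n_S\ge H\}$ is an interval, possibly empty, and fewer than $2H$ windows of $S$ are not contained in $Q$. Each of these jobs has $a_j\le\beta s$.

Let $Q'$ be the union of the intervals of the scale-$s$ partition that lie in $Q$. At most two further intervals of that partition meet $Q$. Therefore
$$a(S)\le(2H+2)\beta s+\int_{Q'}u^*\le\frac{\delta\rho s}{4H}+\int_{Q'}u^*.\tag{9}$$

On $Q$ we have $\min(v^i,n_S)=v^i$. On $(E_{j^*}\cap Z)\setminus Q$ we have $\min(v^0,n_S)\ge\nu/(2H)$. The set $E_{j^*}\cap Z$ contains an interval of length $s_{j^*}$ that contains $\tau$. By (8) and (b),
$$\sum_i\lambda_i\int\min(v^i,n_S)\ \ge\ \int_{Q'}u^*+\frac\delta{2H}\int_{E_{j^*}\cap Z}\nu\ \ge\ \int_{Q'}u^*+\frac{\delta\rho s}{4H}.$$
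Together with (9), this proves (1), so the small jobs can be rescheduled as required. ∎

## 5. Averaging two schedules

**Lemma 4.** For every $H$ and $\varepsilon$ there is $C_2$ with the following property. For every mixture of two members with weights $1/2$ and profiles at most $H$, some integral profile $x\le H$ supports $\bar a$ and has $c(x)\le(1+\varepsilon)\bar c+C_2$.

We will follow one member on some blocks of time and the other member on the rest. The difference between the two schedules consists of paths along which work is moved. At a suitable scale, short paths affect few cells near block boundaries, medium paths can be cut cheaply, and long paths are handled by Lemma 3.

*Proof.* Write the members as $(x^\pm,y^\pm)$. Call a cell *active* if $x^+\ne x^-$ there. On active cells,
$$\tfrac12\le\bar x\le H-\tfrac12,$$
so there are at most $2W$ of them. If there are none, take $x=x^+$.

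The *position* $\pi$ of a cell, or of a subset of that cell, is the number of active cells up to and including it. Put
$$\delta=\frac\varepsilon{8\omega},\qquad N=N(H,\delta),\qquad R=\left\lceil\frac{2\omega H(2N+40)}\varepsilon\right\rceil,\qquad T=(300R+8H)R^2.$$

### Step 1: exchange paths

Partition the cells into finitely many intervals, called *atoms*, on which $y^\pm$ and all window indicators are constant. Let $\Delta=(y^+-y^-)/2$.

For a job $j$ and an atom $I$, put flow $|\int_I\Delta_j|$ on the arc $j\to I$ if $\Delta_j>0$ on $I$, and on the arc $I\to j$ if $\Delta_j<0$ there. The net inflow at $I$ is $\int_I\sum_j\Delta_j$. The net inflow at an inner job is zero.

Flow decomposition gives a system of simple paths $\gamma$ with weights $w_\gamma$ such that:

- the total weight using an arc is at most its flow;
- the paths go from vertices of net outflow to vertices of net inflow, and exhaust these imbalances exactly.

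Such systems form a polytope. Give job vertices position $0$, and choose a system minimizing
$$\sum_\gamma w_\gamma\bigl(\pi(\text{start of }\gamma)-\pi(\text{end of }\gamma)\bigr)^2.$$
Discard paths of weight zero. We claim:

> (∗) If both end positions of one path lie strictly between the end positions of another, then the two paths share no vertex.

Otherwise, let their start and end positions be $(\alpha,\alpha')$ and $(\xi,\xi')$. Exchange their tails at a common vertex, for a small amount of weight, and remove any cycles. The objective changes at rate $2(\alpha-\xi)(\alpha'-\xi')<0$, a contradiction.

Now consider a path whose two ends are atoms, with positions $\alpha\le\alpha'$. Its *length* is $\operatorname{len}\gamma=\alpha'-\alpha$. Its *span* $\operatorname{sp}\gamma$ is the union of the active cells with positions in $[\alpha,\alpha']$. The total weight of these paths is at most $|\sum_j\Delta_j|\le W$.

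For $0\le k<T$, put $L_k=R^{4k}$.

- The path has *class $k$* if $L_k\le\operatorname{len}\gamma<R^4L_k$. In that case $0<|\operatorname{sp}\gamma|\le2\operatorname{len}\gamma$.
- A path of class $k$ is *medium* if $\operatorname{len}\gamma\ge R^2L_k$.
- The *core* of a medium path consists of the active cells with positions in $[\alpha+L_k,\alpha'-L_k]$.

Consecutive atoms on a path lie in a common window. So each atom of the core lies in the window of some job on the path. Fix such a job and call it the path's *carrier* at that atom.

### Step 2: choosing a scale

Call a time $t$ *$k$-blocked* if it lies in the core of a medium path of class $k$ whose carrier $j$ at $t$ has $y_j^+(t)+y_j^-(t)>1/2$.

Suppose $t$ is both $k'$-blocked and $k$-blocked, with $k'<k$. The path of class $k'$ has length less than $L_k$, so its end positions lie strictly between those of the path of class $k$. By (∗), the two carriers differ. At most $4H$ jobs satisfy $y_j^+(t)+y_j^-(t)>1/2$. Hence $t$ is $k$-blocked for at most $4H$ values of $k$.

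Writing $I_\gamma,I'_\gamma$ for the end atoms of $\gamma$, define
$$g_k=\sum_{\gamma\text{ of class }k}w_\gamma\left(\frac{1_{I_\gamma}}{|I_\gamma|}+\frac{1_{I'_\gamma}}{|I'_\gamma|}+\frac{1_{\operatorname{sp}\gamma}}{|\operatorname{sp}\gamma|}\right).$$
Then $\sum_k|g_k|\le3W$. Let $X_k$ be the set of times in active cells that are $k$-blocked or have $g_k>1/(100R)$. We obtain
$$\sum_k|X_k|\le(8H+300R)W.$$
Fix $k$ with $|X_k|\le W/R^2$, and write $X=X_k$ and $L=L_k$.

A medium path of class $k$ is *bad* if $|X\cap\operatorname{sp}\gamma|>\operatorname{len}\gamma/(4R)$, and *good* otherwise. A bad path has $|\operatorname{sp}\gamma|\le8R|X\cap\operatorname{sp}\gamma|$. Apply (2) to the indicators of the active cells and of $X$. It shows that the spans of bad paths cover at most $16W/R$ cells.

### Step 3: cutting the paths

A *block* consists of all cells with a given value of $\lfloor\pi/(R^3L)\rfloor$. A *group* consists of all cells with a given value of $\lfloor\pi/(R^4L)\rfloor$. Both are segments, and each group is a union of blocks. A job is *local* if it is inner for some group. An active cell is *spare* if its position modulo $RL$ lies in $\{0,\dots,L-1\}$.

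The core of a good path $\gamma$ contains at least
$$\frac{\operatorname{len}\gamma-2L}R-L\ \ge\ \frac{\operatorname{len}\gamma}{2R}$$
spare cells. Let $D_\gamma$ be their union with $X$ removed. It is a union of atoms, and $|D_\gamma|\ge\operatorname{len}\gamma/(4R)$.

Replace $\gamma$ by one copy for each atom $I\subseteq D_\gamma$, of weight $w_\gamma|I|/|D_\gamma|$. Cut that copy in two at its carrier at $I$. Give the carrier an extra processing rate $2w_\gamma/|D_\gamma|$ on $I$, so that its extra work is twice the weight of the copy.

Let $e=(e_j)$ be the sum of these extra rates. It vanishes except on spare cells outside $X$, where
$$\operatorname{ld}(e)\le16Rg_k<\tfrac14.\tag{10}$$
Moreover, $e_j>0$ only where $y_j^++y_j^-\le1/2$.

Next, cut all paths and path parts at every nonlocal job. Call the results *pieces*. All atoms of a piece lie in one group. Since we cut only at jobs, a piece with two atom ends is an uncut original path.

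A piece is *attached* to a block $B$ if both of the following hold:

- it has at least one atom end, and all its atom ends lie in $B$;
- none of its ends lies in a spare cell, or it is an uncut path of class $k$.

An active cell is *exceptional* if it is spare or contains an end of an unattached piece.

Consider an unattached piece with an end in an active cell that is not spare. It must have two atom ends. It is therefore an uncut path inside one group, of length less than $R^4L$. There are three possibilities:

- it is a bad path;
- it has length less than $R^2L$ and its ends lie in different blocks;
- it has length less than $L$ and its other end lies in a spare cell.

The first case accounts for at most $16W/R$ cells. There are at most $2W/(R^3L)$ block boundaries, so the second accounts for at most $4W/R$. The third case and the spare cells together account for at most $3L(2W/(RL)+1)$. Hence
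$$\text{there are at most }26W/R+3L\text{ exceptional cells.}\tag{11}$$

### Step 4: a family of schedules

Let $\Delta^B$ be the part of $\Delta$ carried by the pieces attached to $B$. Precisely, on an atom $I$, the value $\Delta^B_j$ has the sign of $\Delta_j$. Its absolute value is the weight of these pieces on the arc between $j$ and $I$, divided by $|I|$.

For numbers $\sigma_B\in[-1,1]$, define
$$y(\sigma)=\bar y+e+\sum_B\sigma_B\Delta^B.$$
Its restriction to a group depends only on the $\sigma_B$ of that group. It has the following properties.

*It is a schedule.* Without $e$, the rate of job $j$ lies between $y_j^-$ and $y_j^+$. Where $e_j>0$, this rate is at most $1/2$, and $e_j<1/4$.

*Every local job receives at least $\bar a_j$.* A piece passing through a job does not change its allocation. No original path has an end at a local job. Cutting a copy of weight $w$ at the job can reduce its allocation by at most $2w$, and $e$ supplies this amount.

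*Its load is at most $H$.* A piece passing through an atom does not change the load there. So on an atom $I$ of block $B$,
$$\operatorname{ld}(y(\sigma))=\operatorname{ld}(\bar y)+\operatorname{ld}(e)+\sigma_B\varphi_I\sum_j\Delta_j.\tag{12}$$
Here $\varphi_I\in[0,1]$ is the attached fraction of the weight having an end at $I$; put $\varphi_I=1$ if there is no such weight. If $e$ vanishes on $I$, then (12) lies between the loads of $y^-$ and $y^+$. Otherwise $I$ lies in a spare cell outside $X$. The last term then comes only from paths of class $k$, so it is at most $g_k\le1/100$. By (10), the load is at most $H-\frac12+\frac14+\frac1{100}<H$.

Formula (12) gives three further facts.

- The load on $B$ depends only on $\sigma_B$.
- On inactive cells, the load is at most $x^+=x^-$.
- If $\sigma_B=\pm1$, the load equals $\operatorname{ld}(y^\pm)$ on all nonexceptional active cells of $B$.

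### Step 5: choosing the signs

For each group $\Gamma$, apply Lemma 3 to the restriction of $y(0)$, with volume bound $2\int_\Gamma\bar x$. This bound is valid by (10). It is positive because every group contains an active cell. Let $Z$ and $\Phi$ be the resulting set and map.

By (10), we have $H-\operatorname{ld}(y(0))\ge(H-\bar x)/2$. Hence
$$\int_Z(H-\bar x)\le4\delta\int_\Gamma\bar x+4H.\tag{13}$$

Consider the polytope of vectors $(\sigma_B)_{B\subseteq\Gamma}$ defined by
$$-1\le\sigma_B\le1,\qquad \sigma_B=0\text{ if }B\text{ meets }Z,\qquad \Phi(y(\sigma)|_\Gamma)=\Phi(y(0)|_\Gamma).$$
It contains $0$. So it has a vertex with
$$\sum_{B\subseteq\Gamma}\sigma_B\bigl(c(x^+1_B)-c(x^-1_B)\bigr)\le0.\tag{14}$$
At a vertex, at most $N$ blocks disjoint from $Z$ have $|\sigma_B|<1$. At most two blocks meet $Z$ without being contained in it.

Choose such a vertex in each group. Apply Lemma 3 to the single schedule $y(\sigma)|_\Gamma$, with weight $1$, and join the resulting schedules. A nonlocal job receives its $y(0)$-allocation in every group. A local job receives its allocation from either $y(\sigma)$ or $y(0)$. Thus every job receives at least $\bar a_j$.

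Let $x^\sigma=\bar x+\sigma_B(x^+-x^-)/2$ on each block $B$. Obtain $x$ from $x^\sigma$ by raising the value to $H$ on

- all the sets $Z$,
- all exceptional cells, and
- all active cells of blocks with $|\sigma_B|<1$.

Then $x\le H$ is integral and dominates the load of the joined schedule. So it supports $\bar a$.

Cutting at block boundaries and using convexity and (14) gives
$$c(x^\sigma)\le\bar c+2\kappa HW/R.$$
There are $G\le2W/(R^4L)+1$ groups. By (11) and (13),
$$|x-x^\sigma|\le4\delta W+4HG+H(26W/R+3L)+H(N+2)R^3LG.$$
Since $L\le R^{4T}$, these bounds give
$$c(x)\le\bar c+\omega\left(4\delta+\frac{H(2N+40)}R\right)W+C_2\le(1+\varepsilon)\bar c+C_2,$$
where $C_2$ depends only on $H$, $\varepsilon$ and $\omega$. ∎

## 6. Mixtures of bounded height

**Lemma 5.** For every $H$ and $\varepsilon$ there is $C_3=C_3(H,\varepsilon)$ with the following property. For every mixture with profiles at most $H$, some integral profile $x\le H$ supports $\bar a$ and has $c(x)\le(1+\varepsilon)\bar c+C_3$.

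*Proof.* We may assume $W>0$. Put $\zeta=\varepsilon/6$, $C_1=C_1(\zeta)$ and $\delta=\zeta/(2C_1)$. Apply Lemma 3 to $y^*=\bar y$, obtaining $Z$, $\Phi$ and $N$.

On $Z$ we use the constant profile $H$. It costs at most
$$\int_Z\bar x+\delta W+2\omega H.\tag{15}$$
If $Z=\Sigma$, we are done. Otherwise $\Sigma'=\Sigma\setminus Z$ is a segment, and
$$c':=\sum_i\lambda_ic(x^i1_{\Sigma'})\le\bar c-\int_Z\bar x.$$

**Reducing the number of members.** Index the members by $i\ge1$. By Carathéodory's theorem, there are probability weights $\mu_i$, at most $N+2$ of them nonzero, that preserve the averages of both $\Phi(y^i)$ and $c(x^i1_{\Sigma'})$.

Use Lemma 3 with $y^0=\bar y$ of weight $\delta$ and the $y^i$ of weights $(1-\delta)\mu_i$. The resulting schedules $\tilde y^i$ have average allocation $\bar a$. For jobs in $J_0$ this holds because they are inner. On $Z$, the average of these schedules fits under $H$.

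It remains to support their average allocation in $\Sigma'$. There $\tilde y^0$ fits under $\bar x$, and every other $\tilde y^i$ fits under $x^i$. These profiles, restricted to $\Sigma'$, have average cost at most $c'$. Every inner job of $\Sigma'$ belongs to $J_0$, so it keeps its original allocation in every schedule.

**Making the weights dyadic.** Fix the least $r$ with $2^{-r}(N+2)\le\delta$. Round the weights with $i\ge1$ down to multiples of $2^{-r}$. Pool the removed weight with schedule $0$. The pool has weight at most $2\delta$, and this weight is a multiple of $2^{-r}$.

Average the profiles and schedules in the pool. Apply Lemma 2 to this average, with $m=H$ and an anchor set of at most $W+2$ cells. Allowing repetitions, we now have a mixture on $\Sigma'$ with $2^r$ members of equal weight. Its average cost is at most $(1+\zeta)c'+\zeta(W+2)$.

**Merging.** Merge the members in pairs for $r$ rounds, using Lemma 4 with an accuracy $\varepsilon'$ such that $(1+\varepsilon')^r\le1+\zeta$. After each merge, choose a schedule with exactly the average allocation of the pair, so that we again have a mixture. The final profile costs at most
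$$(1+\zeta)\bigl((1+\zeta)c'+\zeta(W+2)+rC_2\bigr).$$
Adding (15) gives at most $(1+6\zeta)\bar c$ plus a constant. ∎

## 7. Removing the height bound

For a profile $x$ and an integer $k\ge1$, let $\Omega_k(x)$ be the union of all segments $I\subseteq\Sigma$ with $\int_Ix>k|I|$. It contains $\{x>k\}$, and (2) gives
$$|\Omega_k(x)|\le2|x|/k.\tag{16}$$

**Lemma 6.** Suppose $x$ supports $a$, and $\Omega=\Omega_k(x)$ contains neither end cell. Then some profile $x'\le4k$ supports the allocations of all jobs whose windows are not contained in $\Omega$, and
$$c(x')\le c(x)+9\omega k\,|\{x>k\}|.$$
If $x$ is integral, so is $x'$.

*Proof.* Fix a schedule of these jobs under $x$, and change nothing outside $\Omega$. Let $G$ be a maximal segment of $\Omega$. Every window under consideration that meets $G$ does so in a prefix or a suffix.

The cell before $G$ lies outside $\Omega$. So a nonempty prefix $P$ of $G$ made of whole cells satisfies
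$$\int_Px\le k(|P|+1)\le2k|P|.$$
By linear interpolation, $\int_Px\le2k|P|$ holds for every prefix.

For a set $S$ of prefix jobs, take $P=G\cap\{n_S\ge2k\}$. The work of $S$ in $G$ is at most
$$\int_Px+\int_{G\setminus P}n_S\le\int_G\min(2k,n_S).$$
By (1), the constant $2k$ supports the work of the prefix jobs in $G$. By symmetry, the same holds for the remaining jobs.

Apply Lemma 1 with height $4k$, and replace $x$ on $G$ by the result. The cell after $G$ has value at most $k$, so the cost grows by at most $8k\omega+\kappa k$. Each $G$ contains a cell with $x>k$, which bounds the number of replacements. ∎

### Proof of Theorem 2

Let $\zeta$ be a sufficiently small absolute multiple of $\varepsilon$, and let $C_1=C_1(\zeta)$. Choose $\eta\le\zeta/(2\omega C_1)$ with $1/\eta$ an integer. In this proof, $O(\cdot)$ hides only absolute constants.

For an integer $\theta\ge1/\eta$, define in order:

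- $k_0=2\theta/\eta+C_1$;
- $k_1$ as in (3), for $k_0$ and $\eta$;
- $H=4k_1+8\theta$ and $C_3=C_3(H,\zeta)$;
- an integer $\theta^+\ge\max\{H,\ (C_3+8\theta\omega+8)/\eta\}$.

Put $\theta_0=1/\eta$ and $\theta_{t+1}=\theta_t^+$ for $0\le t<1/\eta$. Let $\Theta$ be the last term.

If $m\le2\Theta$, apply Lemma 5 with height $m$, and raise the end cells to $m$. Only boundedly many values of $m$ occur here, so this proves the theorem in that case.

Assume $m>2\Theta$. The ranges $(\theta_t,\theta_{t+1}]$ are disjoint, so some $\theta=\theta_t$ satisfies
$$\int\bar x\,1_{\{\theta<\bar x\le\theta^+\}}\le\eta W.\tag{17}$$
Fix this $\theta$ and its associated constants.

**Removing the tall regions.** Call a cell *calm* if it lies outside $\Omega_{2\theta}(\bar x)$, and the members for which it lies in $\Omega_{k_0}(x^i)$ have total weight at most $\eta$. By (16) and Markov's inequality, the number of cells that are not calm is at most
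$$\frac W\theta+\frac{2W}{\eta k_0}\le2\eta W.$$

Consider the maximal segments of cells that are not calm. Let $Y$ be the union of those that contain an end cell of $\Sigma$ or a cell with $\bar x>\theta^+$. On $Y$ we use $\lceil\bar x\rceil$. This supports the work of $\bar y$ there and costs at most $c(\bar x1_Y)+2\eta\omega W$.

The complement of $Y$ consists of $G\le W/\theta^++1$ segments $\Gamma$. Each has calm end cells, and $\bar x\le\theta^+$ throughout it. Let $\bar c_\Gamma$ and $W_\Gamma$ refer to the mixture restricted to $\Gamma$. Since $\bar x\le2\theta$ on calm cells, the cutting formula gives
$$c(\bar x1_Y)+\sum_\Gamma\bar c_\Gamma\le\bar c+4\kappa\theta G.\tag{18}$$

We treat each $\Gamma$ in four steps. Windows, profiles and the sets $\Omega_k$ are now taken within $\Gamma$. This can only shrink the sets $\Omega_k$.

**(a) Set aside the jobs in dense regions.** Let $V=\Omega_{2\theta}(\bar x)$. Serve the jobs whose windows lie in $V$ by a separate profile $\lceil\bar x\rceil1_V\le\theta^+$, and delete these jobs from the mixture.

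On a segment where $\bar x$ has average greater than $2\theta$, at least half of its integral comes from cells with $\bar x>\theta$. By (2),
$$\int_V\bar x\le4\int_\Gamma\bar x\,1_{\{\bar x>\theta\}}.$$
Also $|V|\le\eta W_\Gamma$ by (16). By (17), the separate profiles cost at most $5\eta\omega W$ over all $\Gamma$.

Lemma 6, applied to $\bar x$ with $k=2\theta$, shows that
$$\text{the constant }8\theta\text{ supports the average allocation of the remaining jobs.}\tag{19}$$

**(b) Merge the members that are tall near an end.** The members for which $\Omega_{k_0}(x^i)$ contains an end cell of $\Gamma$ have total weight at most $2\eta$. Add further members, splitting one if necessary, to obtain weight exactly $2\eta$. Their normalized average profile $z$ satisfies $z\le\bar x/(2\eta)$.

Use Lemma 2 to replace them by one member with their average allocation and an integral profile $x^0\le z+C_1$. On any segment containing an end cell of $\Gamma$, the average of $x^0$ is at most $\theta/\eta+C_1\le k_0$. So for every member $x$ of the new mixture, $\Omega_{k_0}(x)$ avoids the end cells.

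The average cost grows by at most
$$2\eta\bigl(\zeta|z|+C_1(W_\Gamma+2)\bigr)\le3\zeta W_\Gamma+4.$$

**(c) Bound the height of every member.** For each member with profile $x$, choose $k\in[k_0,k_1]$ as in (3). Replace $x$ by
$$x'+8\theta\,1_{\Omega_k(x)},$$
where $x'$ comes from Lemma 6.

The jobs omitted in Lemma 6 have windows in $\Omega_k(x)$, so they are inner. Their allocations therefore equal their average allocations. By (19), the second term supports them. Thus the new profile supports the member's whole allocation.

It is integral and at most $H$. By (3) and (16), its cost exceeds $c(x)$ by at most
$$9\omega\eta|x|+16\theta\omega|x|/k_0\le17\zeta\,c(x).$$

**(d) Round.** Apply Lemma 5, with accuracy $\zeta$, to the resulting mixture. Add the separate profile from (a). The sum is at most $H+\theta^+\le2\Theta<m$. Finally, raise the end cells of $\Gamma$ to at least $2\theta$, at cost at most $4\theta\omega$.

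Join these profiles with the profile on $Y$. The result $x$ is integral, is at most $m$, supports $\bar a$, and dominates $\bar x$ on the end cells of $\Sigma$.

Apart from the profile in (a), the cost on $\Gamma$ is at most
$$(1+O(\zeta))\bar c_\Gamma+O(C_3+\theta\omega+1).$$
By the definition of $\theta^+$,
$$G\,(C_3+8\theta\omega+8)\le\eta W+\eta\theta^+.$$
Summing over $\Gamma$ and using (18) gives
$$c(x)\le(1+O(\zeta))\bar c+O(\Theta).$$
The number $\Theta$ depends only on $\varepsilon$ and $\omega$. The choice of $\zeta$ completes the proof of Theorem 2, and hence of Theorem 1. ∎

## 8. Remaining questions

All constants above are computable, but the iteration in Section 7 gives them a tower-type dependence on $1/\varepsilon$. We do not obtain a fully polynomial approximation scheme, and strong NP-hardness is left open in [7]. It also remains open whether a ratio below $2$ can be reached at a speed comparable to the greedy algorithm of [6].
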